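\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}

\newcommand{\spm}{\mbox{$S\!P\!M$}}
\def\calP{\mathcal{P}}
\def\calF{\mathcal{F}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\bigskip}

\title{Shortest Paths Among Obstacles in the Plane\\ Without Persistent Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among disjoint polygonal obstacles with $n$ vertices, the shortest path map of a source point can be built in $O(n\log n)$ time and $O(n)$ space. Wang [SODA 2021] proved this by reducing the memory used by the wavefront algorithm of Hershberger and Suri [SIAM J.\ Comput.\ 1999]. We give a simpler proof, which replaces that algorithm and keeps only its subdivision of the free space. We treat four classes of directions separately and pass wavefronts between $O(n)$ short segments, in the order of Dijkstra's algorithm. Wavefronts are split and merged but never copied, so only $O(n)$ wavelets are ever created. This one count gives both bounds. Once the distances to the vertices are known, a single sweep with the same data structure produces the map.
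\end{abstract}

\section{Introduction}

Let $\calP$ be a collection of pairwise disjoint simple polygons with $n$ vertices in all. The \emph{free space} $\calF$ is the complement of their interiors. For a source $s\in\calF$, the \emph{shortest path map} $\spm(s)$ groups the points of $\calF$ by the last vertex on their Euclidean shortest paths from $s$. With point location~\cite{EGS}, it answers distance queries in $O(\log n)$ time.

Searching the visibility graph~\cite{GM} can take quadratic time. Faster algorithms simulate a wavefront spreading from $s$, a technique known as continuous Dijkstra. In this way Mitchell~\cite{M96} reached $O(n^{3/2+\epsilon})$ time, and Hershberger and Suri~\cite{HS} reached the optimal $O(n\log n)$ time. Their algorithm, the \emph{HS algorithm}, needs $O(n\log n)$ space. Wang~\cite{W21} lowered the space to $O(n)$. He later reused his technique in an $O(n+h\log h)$-time algorithm for a triangulated free space with $h$ obstacles~\cite{W23}, and Chan~\cite{Chan} showed how to triangulate within that time.

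The HS algorithm sends overlapping copies of each wavefront to several places, and therefore stores wavefronts in persistent trees. It needs a separate argument to count its bisector events, and a system of marking rules to recover the map. Wang's proof adds three things to this machinery: periodic snapshots of the live wavefronts, a geometric proof that a snapshot has linear size, and further marks from which discarded wavefronts are restored. Every proof of the linear space bound that we know of rests on the HS machinery.

\subsection{Our result}

We prove Wang's theorem (Theorem~\ref{thm:main}) without persistence, snapshots, marking rules, or a geometric count of events. Apart from textbook tools, the only result we import is the \emph{conforming subdivision} of~\cite{HS}, a static decomposition of $\calF$ on which the earlier proofs also rely.

The idea is to make copying unnecessary. Consider only paths that head within $45^\circ$ of the upward direction. We place $O(n)$ short horizontal \emph{gates} in their way, with each gate far from the next compared with its own length. A wavefront leaving a gate can then be cut into $O(1)$ disjoint parts, one for each place it goes. The wavefronts reaching a gate can be merged with $O(1)$ cuts. The whole computation is thus $O(n)$ operations on ordinary balanced trees, and each operation creates $O(1)$ entries.

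Several ingredients are borrowed. Storing wavelets in a tree with event priorities, adding artificial wavelets at the ends of a segment, and delaying a segment by its own length all come from~\cite{HS}. Classifying paths by direction is an old device; see~\cite{Cl,M92}. Lemma~\ref{lem:monotone} uses the familiar exchange of crossing paths. Our last step is Fortune's sweep~\cite{F}, run on a surface with extra sheets behind the obstacle edges, as Seidel~\cite{Sei} did for constrained Voronoi diagrams. Brewer and Wang~\cite{BW} give a different geodesic version of Fortune's sweep, for simple polygons.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and states the subdivision lemma. Section~\ref{sec:wave} develops the wavefront data structure. Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:con} closes with some remarks.

\section{Preliminaries}
\label{sec:pre}

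We work on a real RAM with square roots. Let $V$ consist of $s$ and the vertices of $\calP$. From now on, \emph{vertex} means a point of $V$. If $s$ lies inside an obstacle edge, we split that edge at $s$. Let $d(p)$ be the length of a shortest path in $\calF$ from $s$ to $p$. Such a path bends only at vertices, and its last vertex before $p$ is a \emph{predecessor} of $p$. The \emph{bisector} of vertices $u$ and $v$ is the set of points $p$ with $d(u)+|up|=d(v)+|vp|$. It is a hyperbola branch with foci $u$ and $v$, or is straight or empty.

We rotate the plane so that no two vertices share a coordinate. Each pair rules out $O(1)$ angles. It therefore suffices to sort the coordinates under an infinitesimal rotation, and then choose an angle small enough to keep consecutive values in order. This takes $O(n\log n)$ time. No other general position assumption is made.

\paragraph{The conforming subdivision.}
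We use the following part of Lemmas~2.2 and~2.3 of~\cite{HS}.

\begin{lemma}[Hershberger and Suri]\label{lem:hs}
In $O(n\log n)$ time and $O(n)$ space one can subdivide $\calF$ into $O(n)$ polygonal cells with $O(1)$ edges each, with every point of $V$ at a cell corner. Each edge is either part of an obstacle edge or an axis-parallel \emph{transparent} edge. Each transparent edge $e$ comes with a connected union $\calU(e)\supseteq e$ of $O(1)$ cells, such that every transparent edge on the boundary of $\calU(e)$ has geodesic distance at least $2|e|$ from $e$.
\end{lemma}

In particular, a path in $\calF$ that starts on $e$ and is shorter than $2|e|$ stays in $\calU(e)$.

\section{Wavefronts}
\label{sec:wave}

Both steps of our algorithm use one data structure. We describe it in a plane with coordinates $(x,t)$, where $t$ is called \emph{time}. Let $L$ be one of
\[
L_1(a)=\sqrt{1+a^2},\qquad L_2(a)=(a^2-1)/2 .
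\]
A segment from $q$ to a later point $p$ has \emph{velocity} $a=\Delta x/\Delta t$ and \emph{cost} $c(q,p)=\Delta t\cdot L(a)$. Cost is additive along a line, and it obeys the triangle inequality because $L$ is convex. For $L_1$ it is Euclidean length.

A \emph{generator} $g$ is a point with a weight. For a later point $p$, let $w_g(p)$ be the weight plus $c(g,p)$, and let $a_g(p)$ be the velocity of the segment $gp$. Note that $\partial w_g/\partial x=L'(a_g)$ and that $L'$ is strictly increasing. A \emph{breakpoint} of an ordered pair $(g,h)$ of distinct generators is a point where $w_g=w_h$ and $a_g\ge a_h$.

\begin{observation}\label{obs:break}
At any time, $(g,h)$ has at most one breakpoint. If it has a breakpoint $p$, then it has one at every later time, lying between the continuations of the rays $hp$ and $gp$.
\end{observation}
\begin{proof}
If $g$ and $h$ have the same location, there is no breakpoint. Otherwise, at a fixed time, $a_g-a_h$ is a nonzero affine function of $x$. So $a_g\ge a_h$ holds on an interval, on which $w_g-w_h$ is strictly increasing. This proves uniqueness.

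Let the two rays reach $p_h$ and $p_g$ at a later time. The triangle inequality through $p$ gives $w_g(p_h)\le w_h(p_h)$ and $w_g(p_g)\ge w_h(p_g)$. Hence $w_g=w_h$ at some point $r$ between $p_h$ and $p_g$. The velocity $b$ of $pr$ satisfies $a_h(p)\le b\le a_g(p)$. Since $a_g(r)$ is a weighted mean of $a_g(p)$ and $b$, and likewise for $h$, we get $a_h(r)\le b\le a_g(r)$.
\end{proof}

A \emph{wavefront} at time $t$ is a continuous function $W$ on a closed interval $I$ of the line of time $t$. The interval is divided into finitely many subintervals, called \emph{wavelets}, on each of which $W=w_g$ for an earlier generator $g$. Consecutive wavelets of $g$ and $h$ must meet at a breakpoint of $(g,h)$, so $W$ has only concave corners. Consecutive wavelets with the same generator are always fused. If $I$ is a single point, $W$ is just a value.

We may create a one-point wavefront, and evaluate or discard any wavefront. We also use three operations that consume their inputs.
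\begin{description}
\item[Split] $W$ at a point, into its restrictions to the two sides.
\item[Merge] $W_1$ and $W_2$, which have the same bounded interval and a nondecreasing difference $W_1-W_2$, into $\min\{W_1,W_2\}$.
\item[Advance] $W$ to a later time, giving the function
\begin{equation}\label{eq:adv}
W'(p)=\min_{q\in I}\,\bigl(W(q)+c(q,p)\bigr)
\end{equation}
on the whole line of that time. For $L_2$ we also allow a \emph{joined} input. This consists of a point $q_0$ with a value, and wavefronts on the half-lines to its left and right whose values at $q_0$ are at least that value. Either wavefront may be absent.
\end{description}

\begin{lemma}\label{lem:ds}
Any sequence of $O(n)$ operations, starting from nothing, produces wavefronts and takes $O(n\log n)$ time and $O(n)$ space. An advance creates generators only at the finite ends of $I$, or at $q_0$. During an advance, the ray from a generator to a point of its wavelet has been in that wavelet at all earlier times.
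\end{lemma}
\begin{proof}
Keep the wavelets in order in a balanced tree that supports splitting and concatenation. Each wavelet stores its generator and pointers to its neighbors, so its ends can be computed on demand. It also stores its \emph{vanishing time}, when its two breakpoints will meet, which takes $O(1)$ time to compute. Each tree node stores the least vanishing time in its subtree. Evaluating and splitting take $O(\log n)$ time.

\emph{Merge.} If one input is everywhere at most the other, which the endpoints reveal, discard the other. Otherwise the result is $W_1$ to the left of a zero of $W_1-W_2$, and $W_2$ to its right. The corner there is concave because the difference is nondecreasing. To find a zero, scan the wavelets of $W_1$ from the right until one contains a zero. Within that wavelet, scan those of $W_2$ from the left. Each step costs one evaluation, and every wavelet passed over is discarded.

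\emph{Advance.} At each finite end $q$ of $I$, or at $q=q_0$, insert a generator $h$ of weight $W(q)$, called a \emph{cap}. Let $g$ be a neighbor of $h$. If $W(q)=w_g(q)$, their breakpoint moves along the continuation of the ray $gq$. If $W(q)<w_g(q)$, then $L=L_2$, and shortly afterwards $w_g-w_h$ is a concave quadratic in $x$. Its two roots, at distance $\Theta(\sqrt{\Delta t})$ from $q$, are the breakpoints of $(g,h)$ and $(h,g)$. In the one case where the two breakpoints of a cap fail to move apart, $q$ is a breakpoint of its two neighbors (or they have the same generator), and we omit the cap.

Now let time run, and delete wavelets in order of vanishing time. When $h$ vanishes between $g$ and $k$, we have $w_g=w_k$ and $a_g\ge a_h\ge a_k$ at that point. So $g$ and $k$ have a breakpoint there or are fused. By Observation~\ref{obs:break} breakpoints persist, and the list defines a continuous function $W'$ at all later times.

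We check~\eqref{eq:adv}. By Observation~\ref{obs:break}, the range of velocities $a_g$ over a wavelet of $g$ can only shrink. So the ray from $g$ to a point $p$ of its wavelet has always been in that wavelet. It leads back to some $q\in I$ with $W'(p)\ge W(q)+c(q,p)$. Conversely, follow the segment from any $q\in I$ to $p$. The function $W'$ starts at $W(q)$, is continuous, and agrees with a single $w_g$ on each of finitely many parts. By the triangle inequality it grows by at most $c(q,p)$.

\emph{Cost.} Each operation creates $O(1)$ wavelets, so $O(n)$ are created in all. Each takes $O(\log n)$ time, plus $O(\log n)$ for every wavelet it destroys.
\end{proof}

\section{The algorithm}
\label{sec:algo}

\subsection{Overview}

The \emph{wavefront expansion step} (Section~\ref{sec:exp}) computes $d(v)$ for all $v\in V$. It is Dijkstra's algorithm on the vertices and gates, with wavefronts as messages. The lemma that justifies its merges is proved in Section~\ref{sec:mono}. The \emph{SPM-construction step} (Section~\ref{sec:spm}) uses only these distances, so no earlier wavefront has to be kept or restored.

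\subsection{The wavefront expansion step}
\label{sec:exp}

Here $L=L_1$ and time is the coordinate $y$. A polygonal path in $\calF$ is \emph{steep} if each of its edges goes upward with $|\Delta x|\le\Delta y$. We describe everything for the upward direction, and repeat it for the other three axis directions.

\paragraph{The gates.}
Gates will be closed horizontal segments in $\calF$. A \emph{node} is a gate or a vertex. A \emph{hop} from a node $z$ is a steep path that starts on $z$ and meets nodes only at its ends.

\begin{lemma}\label{lem:gates}
In $O(n\log n)$ time and $O(n)$ space we can construct $O(n)$ gates, which avoid $V$ and meet one another only at endpoints, such that:
\begin{enumerate}
\item The hops from a node stay in $O(1)$ known cells, which meet $O(1)$ nodes. Each node is reached by hops from $O(1)$ nodes.
\item If a hop leads from a gate $f$ to a node $z$, then $z$ is more than $2|f|$ higher than $f$.
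\end{enumerate}
\end{lemma}
\begin{proof}
Join two cells if they touch. The resulting graph has bounded degree. Call two objects, each a transparent edge or a vertex, \emph{close} if they meet cells at distance at most $K$ in this graph, for a constant $K$ fixed below. Each object is close to at most $D=O(1)$ others.

Take the transparent edges $e$ in order of increasing length. Choose a height $y_e$ that exceeds the top of $e$ by an amount in $(0,|e|/4]$. Require it to differ by at least $|e|/(10D)$ from the heights of the close vertices, and from the heights already chosen for close edges. The forbidden values have measure at most $|e|/5$, so this is possible. The points of $\calU(e)$ at height $y_e$ and within horizontal distance $2|e|$ of $e$ form $O(1)$ segments. Cut these into $O(1)$ gates shorter than $|e|/(20D)$.

A steep path from $e$ has length at most $\frac54\sqrt2\,|e|<2|e|$ until it reaches height $y_e$. So it stays in $\calU(e)$, and it meets a gate of $e$ if it gets that high. Thus a hop stays in one cell until it meets a transparent edge $e$, and stays in $\calU(e)$ afterwards. The gates of each edge $e$ also lie in $\calU(e)$. This proves~(1), and it lets us fix $K$ so that nodes that intersect or are joined by a hop come from the same object or from close ones.

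By the order of the choices, a node from another object close to $e$ differs in height from the gates of $e$ by at least $|e|/(10D)$. This proves the remaining claims.
\end{proof}

\paragraph{Propagating from a node.}
Fix a node $z$. Let $Y$ be the set of heights of the nodes in the cells that Lemma~\ref{lem:gates}(1) assigns to $z$. We move wavefronts upward from one height in $Y$ to the next, starting with the interval $J=z$. A wavefront is always stored on the closure of its interval.

Given $J$, let $R(J)$ be the region reached from $J$ by steep paths up to the next height in $Y$. These paths meet no node before that height. So each side of $R(J)$ is formed by a $45^\circ$ line and at most one obstacle edge, and $R(J)$ is convex. (If $J$ is a vertex, its obstacle may divide $R(J)$ into two convex regions, which we treat separately.) If there is no next height, or $R(J)$ does not reach it, discard the wavefront.

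Otherwise, advance the wavefront and restrict it to the top side $J'$ of $R(J)$. Split it at the nodes that meet $J'$, and \emph{deliver} to each of them the part lying on it. Each component of what remains of $J'$ is a new interval $J$. Since $|Y|=O(1)$, the whole propagation uses $O(1)$ operations.

It remains to say how propagation starts. A vertex starts with a single value. A gate $f$ starts with the $O(1)$ wavefronts delivered to it. In the first step we advance each of them to the \emph{entire} top side of $R(f)$, and then replace them by their minimum. The next lemma makes this possible.

\begin{lemma}\label{lem:monotone}
If $W_1$ and $W_2$ are two of these wavefronts on the top side of $R(f)$, then $W_1-W_2$ is monotone.
\end{lemma}

Number the wavefronts in decreasing order of their value at the right end minus their value at the left end. Then $W_i-W_j$ is nondecreasing for $i<j$, and hence so is $\min_{i<j}W_i-W_j$. So we can merge them one after another.

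\paragraph{The main loop.}
Keep the vertices and the gates of all four directions in one priority queue. Initially $key(s)=0$ and all other keys are infinite. While the queue holds a finite key, remove a node with least key and \emph{process} it, that is, propagate from it. A gate propagates in its own direction. A vertex $v$ propagates the value $key(v)$ in all four directions.

A wavefront delivered to a processed node is discarded. When $W$ is delivered to an unprocessed node $z$, store it there, choose any point $q$ of its interval, and set
\[
key(z)\leftarrow\min\{key(z),\,W(q)+|z|\},
\]
where $|z|=0$ for a vertex.

\begin{lemma}\label{lem:dist}
The main loop takes $O(n\log n)$ time and $O(n)$ space, and it ends with $key(v)=d(v)$ for all $v\in V$.
\end{lemma}
\begin{proof}
There are $O(n)$ nodes, and each is processed at most once with $O(1)$ operations. Lemma~\ref{lem:ds} gives the bounds.

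The regions $R(J)$ are convex and lie in $\calF$, so every delivered value is the length of a path from $s$ in $\calF$. Hence at all times
\begin{equation}\label{eq:lower}
key(z)\ge d(p)\quad\text{for every }p\in z.
\end{equation}
Wavefronts are $1$-Lipschitz. So once an unprocessed node $z$ receives the exact value $d(p)$ at some point $p$,
\begin{equation}\label{eq:upper}
key(z)\le d(p)+2|z|.
\end{equation}

Cut a shortest path from $s$ to $v$ at all its vertices. Each piece is steep in one of the four directions; cut it further at the gates of that direction. This gives hops between points $s=p_0,p_1,\ldots,p_m=v$ lying on nodes $z_0,\ldots,z_m$. By Lemma~\ref{lem:gates}(2),
\begin{equation}\label{eq:gap}
d(p_{i+1})>d(p_i)+2|z_i|.
\end{equation}
We claim that $z_i$ receives the value $d(p_i)$ at $p_i$ while $z_i,\ldots,z_m$ are all unprocessed. For $i=0$ this is the initialization. If it holds for $i$, then \eqref{eq:lower}--\eqref{eq:gap} show that $z_i$ is processed before all of $z_{i+1},\ldots,z_m$. The hop to $p_{i+1}$ stays in the regions used by that propagation. So by~\eqref{eq:adv}, $z_{i+1}$ receives the value $d(p_i)+|p_ip_{i+1}|=d(p_{i+1})$ at $p_{i+1}$. The case $i=m$ gives $key(v)=d(v)$.
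\end{proof}

\subsection{Proof of Lemma~\ref{lem:monotone}}
\label{sec:mono}

Trace $W_i$ back to its \emph{origin}, the node whose propagation delivered it to $f$. For each height $y$ from the origin to the top of $R(f)$, let $[l_i(y),r_i(y)]$ be the closed interval that it occupied. During a step this is a cross-section of the step's region, and at the end of a step it is the part kept after splitting. The regions are convex. So by~\eqref{eq:adv}, $W_i(p)$ is the minimum of starting value plus length, over all upward paths from the origin to $p$ that stay in these intervals.

Call the two wavefronts \emph{separated} at $y$ if $r_1(y)\le l_2(y)$ or $r_2(y)\le l_1(y)$. They are separated at some height not above $f$. If they have the same origin, take the height at which they parted. Otherwise take the height of the higher origin: nodes do not overlap, and a node is cut out of any wavefront that passes it. The intervals vary continuously, except for shrinking at splits, so there is a greatest such height $y_0$ not above $f$. Say $r_1(y_0)\le l_2(y_0)$. We claim that
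\begin{equation}\label{eq:order}
l_1(y)\le l_2(y)\quad\text{and}\quad r_1(y)\le r_2(y)\qquad\text{for all }y\ge y_0 .
\end{equation}
Above $y_0$ and up to $f$ the two intervals overlap, so they change by the same rule. Their ends move outward at unit speed, and they are clipped to an interval that is the same for both: the space between two obstacle edges, a gap between nodes, or $f$ itself. Both kinds of change preserve~\eqref{eq:order}. Above $f$ the intervals are equal. This proves the claim.

Let $p$ be left of $p'$ on the top side of $R(f)$. Take a path $\pi_1$ that attains $W_1(p')$ and a path $\pi_2$ that attains $W_2(p)$. At height $y_0$, $\pi_1$ is weakly left of $\pi_2$. From there on, replace $\pi_1$ by the pointwise leftmost of the two paths, and $\pi_2$ by the pointwise rightmost. By~\eqref{eq:order}, each new path stays in its own intervals. They now end at $p$ and $p'$, respectively, and their total length is unchanged. Therefore
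\[
W_1(p)+W_2(p')\le W_1(p')+W_2(p),
\]
which says that $W_1-W_2$ is nondecreasing.\hfill$\Box$

\subsection{The SPM-construction step}
\label{sec:spm}

We sweep the level curves of $\varphi(p)=d(p)+y(p)$, which are the beach lines of Fortune's algorithm. Rotate again, as in Section~\ref{sec:pre}, so that the vertices have distinct abscissae and distinct values of $\varphi$.

\paragraph{Sheets and strips.}
To avoid detecting collisions with obstacle edges, we let the wavefront pass through them. To each obstacle edge glue a separate \emph{sheet}, the vertical half-strip based on that edge on the obstacle's side. Call the resulting surface $\calF^*$, and extend $d$ and $\varphi$ to it. An excursion into a sheet can be replaced by part of its edge, so distances in $\calF$ do not change. Shortest paths still bend only at vertices.

Compute the vertical trapezoidal decomposition of $\calF$ by walls through the vertices. Each trapezoid extends through the sheets to a full vertical \emph{strip}, and these $O(n)$ strips make up $\calF^*$. Each side of a strip contains exactly one vertex, and at most three strips meet at a vertex $v$. If there is a wall below $v$, the two strips beside it are glued along the whole half-line below $v$. The same holds above $v$.

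\begin{observation}\label{obs:phi}
Going up a vertical line of a strip, $\varphi$ is nondecreasing and tends to infinity. It is strictly increasing, except possibly below a vertex on that line.
\end{observation}
\begin{proof}
The first statement holds because $d$ is nonnegative and $1$-Lipschitz. Suppose that $p'$ is above $p$ and $\varphi(p')=\varphi(p)$. Then a shortest path to $p$ comes straight down through $p'$. Its vertical part must begin at a vertex at or above $p'$.
\end{proof}

Traverse a segment that makes an angle $\alpha\in(-\pi,\pi)$ with the upward direction, and let time $t$ grow by length plus gain in height. Then
\[
\frac{dx}{dt}=\frac{\sin\alpha}{1+\cos\alpha}=\tan\frac{\alpha}{2}=:a,
\qquad
\frac{dy}{dt}=\frac{\cos\alpha}{1+\cos\alpha}=-L_2(a).
\]
So we take $L=L_2$, and regard a vertex $v$ as a generator at $(x(v),\varphi(v))$ with weight $-y(v)$. Its rays then correspond to the segments leaving $v$ in any direction but straight down. Moreover, $w_v(x,t)=-y$ says precisely that $p=(x,y)$ satisfies $d(v)+|vp|+y=t$.

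\paragraph{The sweep.}
At time $t$, \emph{link} the two strips glued below $v$ if $t<\varphi(v)$, and the two strips glued above $v$ if $t\ge\varphi(v)$. The links arrange the strips into left-to-right \emph{chains}, which we keep in balanced trees. The \emph{range} of a chain is its projection on the $x$-axis. Each chain has at most one wavefront, defined on the whole line. Initially no chain has one.

Take the vertices $v$ in order of increasing $\varphi(v)$, and do the following.
\begin{enumerate}
\item Advance the wavefronts of the chains that contain a strip at $v$ to time $\varphi(v)$. Split them at $x(v)$. Each strip at $v$ keeps the part on its own side, and the other parts are discarded.
\item Update the links at $v$. For each chain that now contains a strip at $v$, form a joined input from the parts kept by its strips at $v$, with the value $-y(v)$ at $x(v)$.
\end{enumerate}
After the last vertex, advance all wavefronts until no more wavelets vanish. The sweep uses $O(n)$ operations, and all its generators are vertices. For $x$ in the range of a chain whose wavefront at time $t$ is $W$, call $(x,-W(x))$, taken in the strip over $x$, a \emph{front point} at time $t$.

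\begin{lemma}\label{lem:sweep}
All joined inputs are legal. In the interior of each strip, the front points at time $t$ are exactly the points with $\varphi=t$.
\end{lemma}
\begin{proof}
We first show, by induction over the vertices handled, that front points have $\varphi\le t$. By Lemma~\ref{lem:ds}, a front point lies on a ray of a vertex $u$ that has been in a wavelet of $u$ since time $\varphi(u)$. This ray has always been in the range of its chain. Indeed, a ray that leaves the range keeps moving away, and it is discarded when that end of the range next changes.

Follow the corresponding segment from $u$. Within a strip, $\varphi$ grows no faster than $t$. Suppose that the segment crosses a link at $v$. If $t<\varphi(v)$, then $\varphi\le t$ places the crossing below $v$, where the strips are glued. If $t\ge\varphi(v)$, then either the crossing is above $v$, where the strips are glued, or $\varphi\le\varphi(v)\le t$ holds in the new strip anyway. So $\varphi\le t$ persists. In particular, by Observation~\ref{obs:phi}, no front point lies above $v$ at time $\varphi(v)$. This makes the joined inputs at $v$ legal.

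Now let $p$ be interior to a strip, with predecessor $u$. The segment $up$ is not vertical, and $t=\varphi$ along it. If it crosses the side of a strip above a vertex $v$, it does so after time $\varphi(v)$. If it crosses below $v$, it does so before time $\varphi(v)$, since equality would give a shortest path to $p$ that descends from $v$ and bends at the crossing. Thus the segment starts at a cap of $u$, crosses only current links, and is never in a discarded part.

By~\eqref{eq:adv}, at time $\varphi(p)$ there is a front point at or above $p$. It has $\varphi\le\varphi(p)$, so it equals $p$ by Observation~\ref{obs:phi}. Conversely, at or above any front point at time $t$ there is a point with $\varphi=t$. That point is a front point, so the two coincide.
\end{proof}

\paragraph{Reading off the map.}
If a front point $p$ belongs to a wavelet of $u$, then Lemma~\ref{lem:sweep} gives $d(u)+|up|=d(p)$. Off the finitely many bisectors, only the predecessor of $p$ satisfies this equation. Hence the wavelets sweep out the regions of the map on $\calF^*$, and the breakpoints trace the edges between them. (The only points of a glued half-line that are not swept while its strips are linked are those reached vertically from its vertex $v$. They have the region of $v$ on both sides.)

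Only $O(n)$ pairs of wavelets are ever adjacent, and each pair traces one arc of a bisector. We record the ends of the arc when the adjacency begins and ends. A breakpoint that is in range was in range at all earlier times, since it lay between two rays that were in range. So if an arc leaves the range, we truncate it there, and if it starts outside, we drop it. A search in the chain finds the strip of each end, including an end at infinity, and hence the sheet containing that end, if any.

An arc cannot enter the sheet of an edge $e$ and leave it again. This is clear for straight arcs. For a hyperbolic arc, both foci are predecessors of points in the sheet, so they lie on the free side of the line through $e$, or on that line. At the deepest point of the excursion, the tangent would be parallel to $e$ and have both foci on one side. But every tangent of a hyperbola separates its foci.

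To restrict an arc to $\calF$, we therefore cut each end that lies in a sheet back to the first point on that sheet's edge, and drop the arc if there is no such point. The remaining $O(n)$ labeled arcs and the obstacle edges are the edges of $\spm(s)$. A plane sweep assembles them in $O(n\log n)$ time and $O(n)$ space. Together with Lemmas~\ref{lem:ds} and~\ref{lem:dist}, this proves the theorem.

\begin{theorem}\label{thm:main}
For pairwise disjoint polygonal obstacles with $n$ vertices in the plane and any source $s$ in the free space, $\spm(s)$ can be computed deterministically in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

A vertex $v\ne s$ lies on the boundary of the region of some other vertex, which is a predecessor of $v$. So after point location preprocessing~\cite{EGS}, a query returns the distance from $s$ in $O(\log n)$ time, and a shortest path in $O(1)$ further time per edge.

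\section{Concluding remarks}
\label{sec:con}

The conforming subdivision is used only to place the gates, and any construction satisfying Lemma~\ref{lem:gates} would serve equally well. A direct construction of the gates would remove the last dependence on~\cite{HS}. We have not tried to obtain the finer $O(n+h\log h)$ bound of~\cite{W23} by this method.

\end{document}
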